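\documentclass[twocolumn,aps,pre,10pt,notitlepage,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\Sr}{S_{\mathrm r}}
\newcommand{\Sm}{S_{\mathrm m}}
\newcommand{\kest}{k_{\mathrm{est}}}

\begin{document}
\title{A sharp threshold for the impact of missing links on measured constants in reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rate constants are measured by fitting network models from which some reactions are missing. Simulations have shown that the fitted values can be wrong by a factor of ten when the local sensitivity $\Sr$ of the missing links is under two percent of the sensitivity $\Sm$ of the measured link. Here, we determine the worst case over all networks. It is controlled by a number $h$ proportional to the product of $\Sr$, taken over all species, and the total sensitivity of the nonlinear reactions kept in the model. For weak missing links and $h<1/4$, the largest possible relative error of the nearest fit is $\Sr/\Sm$ times $2/(1+\sqrt{1-4h})$, whatever the size or stiffness of the network. For $h>1/4$, the error is unbounded, however small $\Sr/\Sm$ may be. A single missing link of arbitrarily small sensitivity can even make a constant appear to follow any prescribed continuous function of temperature, with zero fit residual. The bound is explicit at finite sensitivity and covers steady states, transients, and simultaneous fits of many constants.
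\end{abstract}

\maketitle

\section{Introduction}
A kinetic model contains only some of the reactions that produce the data to which it is fitted. The usual reason for leaving a reaction out is that it has a small flux or a small local sensitivity, defined as the logarithmic derivative of a concentration with respect to the rate constant \cite{Turanyi,LuLaw}. Nicolaou and Motter \cite{NM} tested this practice by simulating measurements in combustion and pyrolysis networks with insensitive links removed. For four reactions, they found tenfold errors in the fitted constant at ratios of removed to measured sensitivity between $0.0024$ and $0.019$. The logarithmic error correlated only weakly with this ratio. Related failures occur in biochemical models \cite{White}. These studies leave open how large the errors can be and when they are guaranteed to be small.

Existing theory covers limiting cases. The bias of an estimate is known to first order in the model error \cite{Andrews}, and metabolic control analysis provides second-order response coefficients \cite{Hofer}. Exact formulas for finite perturbations are available for steady states of linear kinetics \cite{Small,Bao}, and exact linear relations among stationary monomials have recently been found for complex-balanced networks in which one reaction is varied \cite{Harunari,Aslyamov}. In mechanism reduction, interval methods bound the error in the instantaneous production rates \cite{Oluwole}. None of these results bounds the error of a constant fitted after many links have been deleted from a general nonlinear network.

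Here, we derive such a bound and show that it cannot be improved for weak links. The mechanism is already visible in a network with one species. Let Z be supplied at rate $1+\lambda$, lost at rate $(2+\lambda)Z$, and multiplied by the branching step $2\mathrm Z\to3\mathrm Z$ at rate $Z^2$. The steady state $Z=1$ is stable for $\lambda>0$, and its sensitivity to the branching step is $\Gamma=1/\lambda$. Suppose that a model omits a loss channel with constant $\lambda\delta$, whose sensitivity has magnitude $\delta<1$. The deviation $z=Z-1$ in the model obeys
\begin{equation}
\dot z=\lambda\left[\delta(1+z)-z+\Gamma z^2\right]. \label{toy}
\end{equation}
A steady state survives exactly when $4\Gamma\delta\le(1-\delta)^2$. For $\delta=0.01$, the omission shifts $Z$ by less than two percent if $\Gamma=24$ and makes it diverge if $\Gamma=25$. The outcome is thus decided by the product of two sensitivities, one of which belongs to a reaction that the model retains.

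We show that a product of this kind governs the worst case in all networks, and that it also governs fitted constants. Our argument uses a quadratic majorant, an idea that goes back to Kantorovich \cite{Kantorovich,Deuflhard} and has been used to certify the solvability of power-flow equations \cite{Bolognani,Simpson,Dvijotham}. What is new here is the expression of the majorant entirely through first-order sensitivities and reaction orders, the resulting bound on estimates, and the networks that attain it.

We give the bound in Section~\ref{below} and the worst-case networks in Section~\ref{above}. In Section~\ref{comparison} we compare the criterion with other measures of link importance, and in Section~\ref{discussion} we discuss its scope. The proofs are in the appendices.

\section{Networks below the threshold}
\label{below}
Let the complete network be $\dot x=\sum_\ell\nu_\ell v_\ell(x)$, where reaction $\ell$ has stoichiometric vector $\nu_\ell$ and a rate $v_\ell$ proportional to its constant $k_\ell$. A reversible reaction counts as two. We consider finitely many experiments, each of which is either a trajectory on an interval $[0,T]$ or a nondegenerate steady state (see Appendix~\ref{akinetic} for the precise assumptions).

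The incomplete network lacks the \emph{missing} reactions and keeps the \emph{retained} ones. Some retained reactions are \emph{fitted}, meaning that their true constants $k_0$ are replaced by $\kest=(1+\eta_m)k_0$, with $m=1,\dots,d$. The two directions of a reaction may share one $\eta_m$. We write the concentrations in the incomplete network as $x_i(1+w_i)$. Throughout, $\|\cdot\|$ is the maximum norm, and $\sup$ runs over all species, times, and experiments.

The local sensitivity $S_{i\ell}=\partial\ln x_i/\partial\ln k_\ell$ of the complete network is the integral of a response kernel $K_{i\ell}$ \cite{Hwang,Demiralp}. We also use its unsigned version,
\begin{equation}
S_{i\ell}=\int_0^tK_{i\ell}(t,\tau)\,d\tau,\quad
\bar S_{i\ell}=\int_0^t|K_{i\ell}(t,\tau)|\,d\tau. \label{sens}
\end{equation}
For steady-state experiments, $\bar S_{i\ell}=|S_{i\ell}|$.

A mass-action reaction of order $p_\ell$ is given the weight $c_\ell=2^{p_\ell}-1-p_\ell$, which equals $0,0,1,4$ for orders zero to three, and we set $\rho=1$. Appendix~\ref{akinetic} defines $p_\ell$, $c_\ell$, and $\rho$ for other rate laws, including those with thermal feedback. The two main quantities are
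\begin{equation}
\Sr=\sup\sum_{\text{missing}}|S_{i\ell}|,\qquad
\Gamma=\sup\sum_{\text{retained}}c_\ell\bar S_{i\ell}, \label{main}
\end{equation}
the cumulative sensitivities of the missing links and of the retained nonlinear reactions. Two others enter as corrections,
\begin{equation}
L=\sup\!\sum_{\text{missing}}\!p_\ell\bar S_{i\ell},\quad
Q=\sup\sum_{\text{fitted}}(p_\ell+\rho c_\ell)\bar S_{i\ell}. \label{corr}
\end{equation}

The data are $n$ concentrations, each taken at a positive time or at a steady state. The corresponding values of $w_i$ form the residual vector $r$. Let $S_{im}$ be the sum of $S_{i\ell}$ over the reactions that share $\eta_m$, and let $D$ be the $n\times d$ matrix of these sensitivities at the data points. Given a left inverse $P$ of $D$, a \emph{fit} is a solution of $Pr=0$. For $n=d$ this means that the data are reproduced exactly. We define
\begin{equation}
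\frac1{\Sm}=\max_m\sum_j|P_{mj}|,\quad
\mu=\frac1{\Sm}\sup\sum_m|S_{im}|. \label{sm}
\end{equation}
For one datum and one constant, $\Sm$ is the magnitude of the sensitivity of that datum. The number $\mu\ge1$ says how much more strongly the fitted constants act elsewhere in the network than on the data. Finally, with $a=1+\mu$, let
\begin{equation}
h=\frac{a^2\Gamma\Sr+aQ\Sr/\Sm}{(1-aL)^2},\quad
C(h)=\frac{2}{1+\sqrt{1-4h}}. \label{h}
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{Suppose that $aL<1$ and $h\le1/4$, and that $E=C(h)\Sr/(1-aL)$ satisfies $aE\le\rho$ and $E<\Sm$.}

\emph{(a) There is a fit with $\|w\|\le aE$ in which every fitted constant obeys}
\begin{equation}
\left|\frac{\kest}{k_0}-1\right|\le\frac{C(h)}{1-aL}\,\frac{\Sr}{\Sm}. \label{bound}
\end{equation}

\emph{(b) Let $r_0$ be the vector of signed sums $\sum_{\mathrm{missing}}S_{i\ell}$ at the data points. Then this fit satisfies}
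\begin{equation}
\|\eta-Pr_0\|\le\left[\frac{C(h)}{1-aL}-1\right]\frac{\Sr}{\Sm}. \label{signed}
\end{equation}

\emph{(c) For trajectory experiments, (a) also holds for a local minimizer of the root-mean-square residual $\mathrm{rms}(r)$, if $\Sm$ is redefined throughout as $\frac12\min_{\|\eta\|=1}\mathrm{rms}(D\eta)$.}

\emph{(d) If nothing is fitted, set $a=1$ and $Q=0$ and drop the condition on $\Sm$. Then the trajectory, or a steady state, of the incomplete network satisfies $\|w\|\le E$.}
\medskip

The proof is in Appendix~\ref{abound}. The numbers of species and reactions, the spread of time scales, and the duration of the experiments enter only through the sensitivities. Part (d) is attained with equality by Eq.~\eqref{toy}, for which $\Sr=L=\delta$.

Since $C(h)\le2$, nonlinearity can at most double the bound below the threshold. For example, take any mass-action network with $\Sr=0.01$, $L=0.02$, $\Sm=\mu=1$, and $\Gamma=Q=3$. Then $h<0.2$, and the error is below $1.5\%$. In first-order networks $\Gamma=0$, so the product $\Gamma\Sr$ drops out altogether.

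Part (b) gives a correction for the bias with a rigorous remainder. It also shows that for small $h$ and $aL$ the error follows a signed sum, which $\Sr$ only bounds. A weak correlation between the error and $\Sr/\Sm$ therefore need not mean that linear response has failed.

\section{Worst-case networks}
\label{above}
To test Eq.~\eqref{bound}, we consider \emph{weak-link sequences} of mass-action networks, in which $\mu$ stays bounded while $\Sr$, $L$, and $(1+Q)\Sr/\Sm$ tend to zero. Along such a sequence,
\begin{equation}
h=(1+\mu)^2\,\Gamma\Sr\,[1+o(1)]+o(1). \label{weak}
\end{equation}
The worst case is realized by two species with the reactions
\begin{align}
&\emptyset\to\mathrm Z+\mathrm Y, \tag{I}\label{r1}\\
&2\mathrm Z\to\mathrm Z, \tag{II}\label{r2}\\
&\emptyset\rightleftharpoons\mathrm Z,\qquad 2\mathrm Z\rightleftharpoons3\mathrm Z, \tag{III}\label{r3}\\
&\mathrm Y+\mathrm Z\to\mathrm Z, \tag{IV}\label{r4}
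\end{align}
where buffered species are not shown. The constant of reaction \eqref{r1} is fitted to the concentration of Y. The termination step \eqref{r2} is the missing link, and \eqref{r3} is the Schl\"ogl model of chain branching \cite{Schlogl}.

\medskip\noindent\textbf{Result 2.} \emph{For every $\mu\ge1$ and $h_0>0$, these reactions give a weak-link sequence with that value of $\mu$ and with $h\to h_0$, in which the single datum can be fitted exactly. The datum may be taken at a steady state or at a finite time.}

\emph{(a) If $h_0<1/4$, the fit nearest to the true value satisfies $|\eta|\,\Sm/\Sr\to C(h_0)$.}

\emph{(b) If $h_0>1/4$, the smallest value of $\kest/k_0$ among all fits tends to infinity.}

\emph{(c) If $h_0>1$, conclusion (b) also holds for a weak-link sequence of closed, mass-conserving networks with detailed balance.}
\medskip

The proof is in Appendix~\ref{aworst}. Together, Results 1 and 2 give the largest limiting error of the nearest fit over all weak-link sequences with $h\to h_0$:
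\begin{equation}
\max\,\limsup\frac{\|\eta\|}{\Sr/\Sm}=
\begin{cases}
C(h_0), & 0<h_0<1/4,\\
\infty, & h_0>1/4.
\end{cases} \label{law}
\end{equation}
The worst-case amplification rises from one to two and then jumps to infinity. For instance, Appendix~\ref{aworst} gives a network with $h\approx1/2$ and $\Sr/\Sm=2\times10^{-6}$ in which every fit exceeds the true constant by a factor of more than $10^6$.

Just above this threshold, $\Gamma\Sr$ is still below $1/4$. By Result 1(d), the true constant then leaves a small residual, although no nearby value removes it. A stronger failure becomes possible once $\Gamma\Sr$ itself exceeds $1/4$.

\medskip\noindent\textbf{Result 3.} \emph{Let $f(\Theta)$ be any positive continuous function on a compact interval of positive temperatures, and let $g>1/4$ and $\zeta>0$. For every sufficiently small $\delta>0$ there is a two-species mass-action network with Arrhenius rate constants, one missing link, and a fitted constant $k_0=1$, such that at every $\Theta$:}

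\emph{(a) The datum comes from a linearly stable steady state with $\Sr=\delta$, $\Sm>1/2$, $\mu=1$, and $\Gamma\Sr<g$.}

\emph{(b) The incomplete network has a unique, globally attracting steady state. The residual is an affine function of $\kest$ and vanishes at a single value, which satisfies}
\begin{equation}
|\kest(\Theta)-f(\Theta)|<\zeta .
\end{equation}

The proof is in Appendix~\ref{alaws}. Two error-free experiments can therefore disagree by any factor. If $f$ is a wrong constant or a wrong Arrhenius law, experiments over a whole range of temperatures instead agree on the wrong answer to any desired accuracy. Consistency across conditions is thus no guarantee that a measured constant is correct.

\section{Comparisons of criteria}
\label{comparison}
Reference~\cite{NM} ranks reactions by the sensitivities of an observed species. In the steady states used for Results 2 and 3, that sensitivity is at most our $\Sr$, so these results also hold with the ratio defined there. Result 1 needs more information. Table~\ref{tab} shows that the natural weaker criteria give no guarantee, and Appendix~\ref{acompare} verifies each entry.

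\begin{table}[b]
\begin{tabular}{ll}
\hline
Criterion & Counterexample\\
\hline
Small $\Sr/\Sm$ over all species & Results 2 and 3\\
Small flux through the link & Result 3\\
Small derivatives to any fixed order\ \ & Result 3\\
Result 1 with observed species only & Fast first-order step\\
Result 1 with $|S_{i\ell}|$ in place of $\bar S_{i\ell}$ & Oscillator\\
\hline
\end{tabular}
\caption{Criteria that do not bound the impact of a missing link. The derivatives are those of the log concentrations with respect to the constant of the missing link.\label{tab}}
\end{table}

The first three criteria fail because they do not examine the retained nonlinear reactions. The fourth fails for the familiar reason that a fast step can be necessary without being rate limiting \cite{Turanyi}. Such a step is revealed by the sensitivity of its own reactant, which is why Eq.~\eqref{main} includes unobserved species. The last fails because an oscillating kernel can have a small integral while the effect of the omission accumulates.

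\section{Discussion}
\label{discussion}
The tenfold errors reported in Ref.~\cite{NM} are far from the worst case, since no value of the sensitivity ratio is small enough to limit the error. Local sensitivity analysis nevertheless becomes a rigorous test once it includes all species and the retained nonlinear reactions. For weak links, Eq.~\eqref{law} gives the best guarantee that can be stated in terms of these quantities. It also suggests a caution for experimental design. Conditions near an explosion limit may be attractive because they raise $\Sm$, but they can raise $\Gamma$ and $\Sr$ as well.

The results have several limits. The sensitivities are those of the complete network, as in Ref.~\cite{NM}, so the test applies to links that are omitted deliberately or that belong to a candidate list with bounded constants. Result 1 locates a fit near the true value but does not exclude additional distant fits, which can exist even when nothing is missing. Its steady-state version does not assert stability. Exceeding the threshold permits a large error but does not force one in a given network. Finally, we have not evaluated $h$ for the combustion and pyrolysis mechanisms, and we do not claim that a particular entry of Table~\ref{tab} explains the errors seen there. Such an evaluation requires only the linearized kinetic equations and would be a natural next step.

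\appendix
\section{Kinetic models and response kernels}
\label{akinetic}
The rate laws may differ between experiments. In a trajectory experiment, both networks start from the same state, and we assume $x_i(t)>0$ and $v_\ell(x(t))>0$ for $0<t\le T$. Initial concentrations may vanish. Let $J=\sum_\ell\nu_\ell\nabla v_\ell^{\mathsf T}$ be the Jacobian along the complete trajectory, and let $\Phi(t,\tau)$ be the propagator of $\dot\xi=J\xi$. Variation of constants gives Eq.~\eqref{sens} with
\begin{equation}
K_{i\ell}(t,\tau)=\frac{[\Phi(t,\tau)\nu_\ell]_i\,v_\ell(x(\tau))}{x_i(t)} .
\end{equation}
We write $(K_\ell q)_i(t)=\int_0^tK_{i\ell}(t,\tau)q(\tau)\,d\tau$.

In a steady-state experiment, $x$ and the rates are positive, and $J$ is assumed invertible on the span $V$ of the vectors $\nu_\ell$. Steady states are compared at equal conserved totals, that is, within $x+V$. Then $S_{i\ell}=-[J^{-1}\nu_\ell]_iv_\ell/x_i$, and we write $(K_\ell q)_i=S_{i\ell}q$. In both cases,
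\begin{equation}
(K_\ell1)_i=S_{i\ell},\qquad |(K_\ell q)_i|\le\bar S_{i\ell}\|q\| . \label{op}
\end{equation}

Let $\xi_i=x_iw_i$ and $\alpha_{\ell j}=\partial\ln v_\ell/\partial\ln x_j$, and define the remainder $\varphi_\ell$ by
\begin{equation}
v_\ell(x+\xi)=v_\ell(x)\left[1+\alpha_\ell\cdot w+\varphi_\ell(w)\right]. \label{phi}
\end{equation}
We fix $0<\rho\le1$ such that the rate laws are continuously differentiable on a neighborhood of the region $|\xi_i|\le\rho x_i$. The numbers $p_\ell$ and $c_\ell$ are any constants such that, in all experiments and for $\|w\|\le\rho$,
\begin{equation}
|\alpha_\ell\cdot w|\le p_\ell\|w\|,\qquad|\varphi_\ell(w)|\le c_\ell\|w\|^2 . \label{pc}
\end{equation}

Under mass action, the bracket in Eq.~\eqref{phi} is a product of $p_\ell$ factors $1+w_j$. The remainder is then a sum of $2^{p_\ell}-1-p_\ell$ monomials of degree at least two, which gives the values in Section~\ref{below}. In an adiabatic reactor of fixed volume, energy conservation makes the temperature and pressure functions of $x$. Arrhenius and falloff factors are then part of $v_\ell(x)$ and affect only the constants in Eq.~\eqref{pc}.

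\section{Bounds on fitted constants}
\label{abound}
The incomplete network has rates $\theta_\ell v_\ell$, where $\theta_\ell$ is $0$ for missing reactions, $1+\eta_{m(\ell)}$ for fitted reactions, and $1$ otherwise. Subtracting the two kinetic equations gives, without approximation,
\begin{align}
\dot\xi-J\xi&=\sum_\ell\nu_\ell v_\ell(x)\,q_\ell, \label{xi}\\
q_\ell&=\theta_\ell(1+\alpha_\ell\cdot w+\varphi_\ell)-1-\alpha_\ell\cdot w ,
\end{align}
with $\xi(0)=0$ for trajectories and $\dot\xi=0$ for steady states. This is equivalent to $w=\sum_\ell K_\ell q_\ell$, that is, to
\begin{equation}
w_i=\sum_mS_{im}\eta_m+e_i(w,\eta), \label{closed}
\end{equation}
where
\begin{align}
e={}&-\sum_{\text{missing}}K_\ell1-\sum_{\text{missing}}K_\ell(\alpha_\ell\cdot w)
+\sum_{\text{retained}}K_\ell\varphi_\ell\nonumber\\
&+\sum_{\text{fitted}}\eta_{m(\ell)}K_\ell(\alpha_\ell\cdot w+\varphi_\ell). \label{e}
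\end{align}
By Eqs.~\eqref{op} and \eqref{pc}, for $\|w\|\le\rho$ the four terms have norms at most
\begin{equation}
\Sr,\qquad L\|w\|,\qquad\Gamma\|w\|^2,\qquad Q\|\eta\|\|w\| .
\end{equation}

Let $\mathcal B$ be the set of pairs $(\xi,\eta)$ with $|\xi_i|\le aEx_i$ and $\|\eta\|\le E/\Sm$. Here $\xi$ is a continuous function on $[0,T]$ for each trajectory and a vector in $V$ for each steady state. This set is nonempty, closed, bounded, and convex. The condition $E<\Sm$ keeps the fitted constants positive on it. Since $aE\le\rho$, on $\mathcal B$ we have
\begin{equation}
\|e\|\le\Sr+aLE+\left(a^2\Gamma+aQ/\Sm\right)E^2=E, \label{major}
\end{equation}
where the equality follows from the identity $C=1+hC^2$.

Let $\hat e$ denote the values of $e$ at the data points. Define a map on $\mathcal B$ by
\begin{equation}
\eta'=-P\hat e,\qquad\xi_i'=x_i\Big(\sum_mS_{im}\eta_m'+e_i\Big). \label{map}
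\end{equation}
Equations~\eqref{sm} and \eqref{major} give $\|\eta'\|\le E/\Sm$ and $|\xi'_i|\le(\mu+1)Ex_i$, so the map sends $\mathcal B$ into itself.

The functions $x_ie_i$ solve a linear equation of the form \eqref{xi}. Its forcing is built from $\eta$, $v_\ell(x)$, $v_\ell(x+\xi)$, and $\nabla v_\ell(x)\cdot\xi$, so it is bounded on $\mathcal B$ and depends continuously on $(\xi,\eta)$ in the maximum norm. The map is therefore continuous, and its image is uniformly Lipschitz in time and hence relatively compact. Schauder's theorem states that a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact.

At a fixed point, Eq.~\eqref{closed} holds, so $x+\xi$ solves the incomplete network. Moreover, $Pr=P(D\eta+\hat e)=\eta+P\hat e=0$. This proves (a). The last three terms of Eq.~\eqref{e} have total norm at most $E-\Sr$, and the first equals $-r_0$ at the data points. Applying $-P$ proves (b). The same argument without $\eta$ proves (d).

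For (c), hold $\eta$ fixed with $\|\eta\|\le E/\Sm$ and use only the second part of Eq.~\eqref{map}, with $\eta'=\eta$. Schauder's theorem again gives a solution with $\|w\|\le aE$ and $\|e\|\le E$. By uniqueness, it is the trajectory of the incomplete network, and it depends continuously on $\eta$. At $\eta=0$ we have $\mathrm{rms}(r)\le E$. On the boundary $\|\eta\|=E/\Sm$,
\begin{equation}
\mathrm{rms}(r)\ge\mathrm{rms}(D\eta)-E\ge2E-E=E .
\end{equation}
For $E>0$ the minimum over the box is thus attained at an interior point, which is a local minimizer. For $E=0$ the residual vanishes at $\eta=0$.

\section{Analysis of the worst-case networks}
\label{aworst}
\subsection{Constants and sensitivities}
For $0<\delta,\varepsilon<1$, set
\begin{equation}
s=\frac1{1+\mu},\qquad\sigma=1-s,\qquad\lambda=\frac{\delta}{s^2h_0}.
\end{equation}
Reactions \eqref{r1}, \eqref{r2}, and \eqref{r4} have constants $\lambda\sigma$, $\lambda\delta$, and $\lambda s$. The constants in \eqref{r3} are
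\begin{equation}
\begin{aligned}
k_{\emptyset\to\mathrm Z}&=1+\lambda s+\varepsilon,&k_{\mathrm Z\to\emptyset}&=2+\lambda+3\varepsilon,\\
k_{2\mathrm Z\to3\mathrm Z}&=1+3\varepsilon+\lambda\delta,&k_{3\mathrm Z\to2\mathrm Z}&=\varepsilon .
\end{aligned}
\end{equation}
With $Z=1+z$ and $Y=\mu(1+y)$, the incomplete network is
\begin{align}
\dot z&=F_\eta(z)\equiv\lambda\left[\delta(1+z)^2+\sigma\eta-z\right]+z^2-\varepsilon z^3, \label{z}\\
\dot y&=\lambda s\left[1+\eta-(1+z)(1+y)\right]. \label{y}
\end{align}
The complete network has $\eta=0$ and lacks the term $\lambda\delta(1+z)^2$. It has the stable steady state $z=y=0$, with linearization $\dot z=-\lambda z$, $\dot y=-\lambda s(z+y)$. We use this state both as the steady state and as the initial state, so the datum is $y=0$.

Let $u=t-\tau$. A reaction of flux $v$ that changes only Z, by $\pm1$, has the kernels
\begin{equation}
K_{\mathrm Z}=\pm ve^{-\lambda u},\quad
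K_{\mathrm Y}=\mp\frac{vs}{\sigma}\left(e^{-\lambda su}-e^{-\lambda u}\right).
\end{equation}
Both have integrals of magnitude $v/\lambda$ over $u\ge0$. Reaction \eqref{r1} has $K_{\mathrm Z}=\lambda\sigma e^{-\lambda u}$ and $K_{\mathrm Y}=\lambda se^{-\lambda u}$. Reaction \eqref{r4} has $K_{\mathrm Z}=0$ and $K_{\mathrm Y}=-\lambda se^{-\lambda su}$. No kernel changes sign. At the steady state, and for trajectories in the limit $T\to\infty$,
\begin{equation}
\begin{gathered}
\Sr=\delta,\quad L=2\delta,\quad\Sm=s,\quad Q=0,\\
\Gamma=(1+7\varepsilon)/\lambda+\delta+1 .
\end{gathered} \label{values}
\end{equation}
The second quantity in Eq.~\eqref{sm} equals $\sigma/s=\mu$ for every $T$, as required. Letting $\delta,\varepsilon\to0$ gives a weak-link sequence with $h\to h_0$.

\subsection{Steady-state measurements}
A steady state with $y=0$ has $z=\eta$. The fits are therefore the roots of
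\begin{equation}
G(\eta)\equiv F_\eta(\eta)=\lambda\left[\delta(1+\eta)^2-s\eta\right]+\eta^2-\varepsilon\eta^3 .
\end{equation}
We have $G>0$ for $\eta\le0$ and $G\to-\infty$ as $\eta\to\infty$. Hence there is a smallest root $\eta_*$, and it is positive. For $0<\eta\le\varepsilon^{-1/2}$ and $\omega=s\eta/\delta$,
\begin{equation}
G(\eta)>\lambda\delta\left[1-\omega+h'\omega^2\right],\quad h'=(1-\sqrt\varepsilon)h_0. \label{Glow}
\end{equation}

If $h_0<1/4$, the smallest root of the bracket is $C(h')$, so
\begin{equation}
\eta_*\ge\min\left\{\varepsilon^{-1/2},\,C(h')\,\delta/s\right\}.
\end{equation}
Result 1 supplies the matching upper bound, which proves (a). If $h_0>1/4$ and $\varepsilon$ is small, the bracket has no real root, so $\eta_*>\varepsilon^{-1/2}$. This proves (b). The example in Section~\ref{above} has $\mu=1$, $h_0=1/2$, $\delta=10^{-6}$, and $\varepsilon=10^{-12}$.

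The fitted state is also the one reached dynamically. Indeed,
\begin{equation}
F_\eta(z)=G(z)+\lambda\sigma(\eta-z) \label{FG}
\end{equation}
is positive for $z<\eta=\eta_*$, so $z$ rises from $0$ to $\eta_*$.

\subsection{Finite-time measurements}
Set $\eta_1=(1-\delta)\eta_*$. By Eq.~\eqref{FG}, $F_\eta(z)>0$ on the compact set $-1\le z\le\eta\le\eta_1$. There is thus a $\gamma>0$ such that $F_\eta(z)\ge\gamma$ whenever $-1\le\eta\le\eta_1$ and $-1\le z\le\eta+\gamma$. For all these $\eta$, it follows that $z(t)\ge\eta+\gamma$ for $t\ge t_0=(\eta_1+\gamma)/\gamma$. Equation~\eqref{y} then gives
\begin{align}
1+y(T)\le{}&\frac{1+\eta_1}{1+\eta_1+\gamma}\nonumber\\
&+\left[1+\lambda s(1+\eta_1)t_0\right]e^{-\lambda s\gamma(T-t_0)} .
\end{align}
For large $T$ we therefore have $y(T)<0$ for all $\eta\in[-1,\eta_1]$, and no fit lies in this range.

Next choose $\eta_2>\eta_*$ with $G(\eta_2)<0$. For $\eta=\eta_2$, the solution $z(t)$ stays below $\eta_2$. Since $\dot y=\lambda s[(\eta_2-z)-(1+z)y]$, we get $y(T)>0$. By continuity, a fit exists between $\eta_1$ and $\eta_2$. For each member of the sequence, we take $T$ large enough that the sensitivities are also within a factor $1\pm\delta$ of Eq.~\eqref{values}. The bounds on $\eta_*$ then give (a) and (b) at finite time.

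\subsection{Closed networks with detailed balance}
Fix one of the finite-time networks above. Add fuels A and B and a waste product W, and replace its reactions by
\begin{gather*}
\mathrm B\to\mathrm Z+\mathrm Y,\quad\mathrm A\to\mathrm Z,\quad\mathrm A+2\mathrm Z\to3\mathrm Z,\\
\mathrm Z\to\mathrm W,\quad2\mathrm Z\to\mathrm Z+\mathrm W,\\
3\mathrm Z\to2\mathrm Z+\mathrm W,\quad\mathrm Y+\mathrm Z\to\mathrm Z+\mathrm W .
\end{gather*}
Start with $A=B=W=N$, and divide the constants of the three reactions that consume fuel by $N$. Give each reaction a reverse whose constant is $N^{-2}$ times the forward constant. Both directions are omitted or fitted together.

Mass is conserved if B has mass two and the other species have mass one. Assign the free energies $0,\beta,\beta,2\beta,3\beta$ to W, Z, Y, A, B, in thermal units, with $e^{-\beta}=N^{-2}$. Every forward reaction lowers the free energy by $\beta$, so detailed balance holds.

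In the variables $(Z,Y,A/N,B/N,W/N)$, the vector field is polynomial. Its coefficients differ by $O(1/N)$ from those of the open network with the last three variables frozen. As $N\to\infty$, the trajectories therefore converge uniformly for $t\le T$ and $-1\le\eta\le\eta_2$, and so do the kernels. The kernels of the new species and of the added reverse reactions tend to zero. The strict signs of the residual on $[-1,\eta_1]$ and at $\eta_2$ persist for large $N$, so fits exist and all exceed $\eta_1$.

The fitted reaction now has order one, which leaves $Q$ bounded. The branching step now has order three, which raises its weight from $1$ to $4$. The limit of $h$ along the sequence is thus multiplied by four, and (c) follows from (b).

\section{Prescribed apparent rate laws}
\label{alaws}
We may assume $\zeta<\min f$. By the Weierstrass theorem, there is a polynomial in $e^{-1/\Theta}$ within $\zeta/2$ of $f(\Theta)-1$. Write it as $f_+-f_-$, where $f_\pm$ are nonzero polynomials with nonnegative coefficients. Each of their terms has Arrhenius form and is assigned its own parallel reaction channel.

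Choose $g'$ with $1/4<g'<g$, let $\delta^2<g-g'$, and set $\lambda=\delta/g'$. Keep reactions \eqref{r2} and \eqref{r3} with the constants of Appendix~\ref{aworst} for $s=1$ and $\sigma=0$, independent of temperature. The incomplete network then has
\begin{equation}
\dot z=\lambda\left[\delta(1+z)^2-z\right]+z^2-\varepsilon z^3 .
\end{equation}
By the estimate in Eq.~\eqref{Glow}, with $g'$ in place of $h_0$, every real root of this cubic exceeds $\varepsilon^{-1/2}$ when $\varepsilon$ is small. The product of the three roots is $\lambda\delta/\varepsilon$, which is less than $\varepsilon^{-3/2}$ for small $\varepsilon$, so only one root is real. We denote it by $H-1$. All solutions converge to $Z=H$, and $H\to\infty$ as $\varepsilon\to0$.

Replace reactions \eqref{r1} and \eqref{r4} by the fitted reaction $\emptyset\to\mathrm Y$ and by $\mathrm Y\to\emptyset$, $\mathrm Z\to\mathrm Z+\mathrm Y$, and $\mathrm Y+\mathrm Z\to\mathrm Z$. Their constants are $k$, $1$, $f_-/H$, and $f_+/H$, so that
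\begin{equation}
\dot Y=k-Y+(f_--f_+Y)Z/H .
\end{equation}
The complete network, with $k=1$, has the linearly stable steady state $Z=1$, $Y=(H+f_-)/(H+f_+)$. The incomplete network converges to $Y=(k+f_-)/(1+f_+)$ from every initial state. The unique fit is
\begin{equation}
\kest=(1+f_+)\frac{H+f_-}{H+f_+}-f_- .
\end{equation}
As $\varepsilon\to0$ this converges to $1+f_+-f_-$ uniformly in $\Theta$, which proves (b).

In the complete network, a reaction of flux $v$ in \eqref{r2} or \eqref{r3} has $|S_{\mathrm Z\ell}|=v/\lambda$ and $S_{\mathrm Y\ell}=\chi S_{\mathrm Z\ell}$, where
\begin{equation}
\chi=\frac{f_-}{H+f_-}-\frac{f_+}{H+f_+}\to0 .
\end{equation}
The other reactions do not affect Z. The channels $\mathrm Y+\mathrm Z\to\mathrm Z$ have total sensitivity $f_+/(H+f_+)\to0$ in magnitude. Hence $\Sr=\delta$, $\mu=1$, $\Sm=H/(H+f_-)\to1$, and $\Gamma\Sr\to g'+\delta^2<g$, uniformly in $\Theta$. This proves (a).

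\section{Counterexamples to weaker criteria}
\label{acompare}
\emph{Fluxes and higher derivatives.} In Appendix~\ref{alaws}, the missing link carries the flux $\delta^2/g'$, while the total flux consuming Z exceeds $2$. If the constant of this link is multiplied by $\theta$, the steady state $z=\delta\omega$ solves
\begin{equation}
(1-\theta)(1+\delta\omega)^2-\omega+g'\omega^2-g'\varepsilon\delta\omega^3=0 .
\end{equation}
At $\theta=1$ and $\omega=0$, the derivative with respect to $\omega$ is $-1$. Thus $\omega$ is analytic in $(\theta,\delta,\varepsilon)$ near $(1,0,0)$, and each derivative of $\ln Z$ with respect to $\ln\theta$ at $\theta=1$ is $O(\delta)$. The same holds for $\ln Y=\ln[(H+f_-Z)/(H+f_+Z)]$, whose derivatives of each positive order with respect to $\ln Z$ are uniformly bounded.

\emph{Observed species only.} Let $\emptyset\to\mathrm X$ be fitted to the steady concentration of Y. Let $\mathrm X\to\emptyset$ and $\mathrm Y\to\emptyset$ have unit constants. Let $\mathrm X\to\mathrm Y$ have a missing channel with constant $\kappa$ and a retained channel with constant $1/\kappa$. With $\kappa'=\kappa+1/\kappa$, the complete network gives $Y=k_0\kappa'/(1+\kappa')$, and the incomplete network gives $Y=\kest/(1+\kappa)$. Here $\Gamma=Q=0$, $\Sm=\mu=1$, and the sensitivity of Y to the missing link is below $1/\kappa$. Nevertheless, $\kest/k_0>\kappa$. The sensitivity of the unobserved species X is $-\kappa/(1+\kappa')$, which tends to $-1$.

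\emph{Signed time integrals.} Take $\mathrm X\to2\mathrm X$, $\mathrm X+\mathrm Y\to2\mathrm Y$, and $\mathrm Y\to\emptyset$ with unit constants. Add a retained reaction $2\mathrm X\to3\mathrm X$ and a missing reaction $2\mathrm X\to\mathrm X$, both with constant $\delta$. The complete network started at $(1,1)$ stays there, and $\Phi$ is a rotation at unit frequency. Hence $|S_{i\ell}|\le2v_\ell\|\nu_\ell\|_2$ at all times. Without the bars we would have $\Sr\le2\delta$, $L\le4\delta$, and $\Gamma\le2\sqrt2+2\delta$, and Result 1(d) would give $\|w\|=O(\delta)$ for every $T$.

In the incomplete network, however, the function $U=X-\ln X+Y-(1+\delta)\ln Y$ satisfies $\dot U=\delta(X-1)^2$. If the trajectory stayed in a compact subset of the positive quadrant, LaSalle's invariance principle would force it to converge to $(1,1+\delta)$. This is impossible, because that point is the strict minimum of $U$, while $U$ starts above its minimum and never decreases. The trajectory therefore leaves every such set, for every $\delta>0$.

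\end{document}
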